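\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Lbar}{\overline{L}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calQ}{\mathcal{Q}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title[Integral homotopy invariants for $\Mbar_{0,n}$]{Integral homotopy invariants for $\Mbar_{0,n}$:\\ Koszul duality without formality}
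\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute all homotopy groups of the moduli spaces of stable rational marked curves, torsion included, in terms of homotopy groups of spheres. For that, we show that the homotopy fibre of the universal curve is a wedge of spheres. The loop homology is the one that Koszul duality would predict if these spaces were formal over the integers. We prove that they are not: for every prime $p$, the space $\Mbar_{0,n}$ is not formal over $\FF_p$ once $n\ge 3p+4$. The same failure occurs for permutohedral toric varieties and for all maximal wonderful models of large rank.
\end{abstract}

\maketitle

\section{Introduction}

The Deligne--Mumford spaces $\Mbar_{0,n+1}$ are simply connected projective manifolds whose integral cohomology rings have been known since the work of Keel~\cite{Keel}. Their homotopy groups are much harder to reach. Dotsenko~\cite{Dot} proved that the cohomology rings are Koszul. Compact K\"ahler manifolds are rationally formal~\cite{DGMS}, so Berglund's theory of Koszul spaces~\cite{Ber} then gave him the rational homotopy Lie algebras. His Koszulness theorem holds over the integers, which raises two questions. What are the homotopy groups themselves? And are these spaces formal, hence Koszul spaces, at every prime?

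Here is what is known. Using the weight arguments of Cirici and Horel~\cite{CH}, Dotsenko showed that $\Mbar_{0,n+1}$ is formal over $\FF_p$ for $p\ge n$. For five marked points, the homotopy groups are covered by general results on four-manifolds~\cite{BaBa,BT,DL}. The Koszul property has since been extended to Chow rings of matroids~\cite{MM} and to supersolvable wonderful models~\cite{Cor}. On the topological side, loop space decompositions are available for toric spaces built from flag complexes~\cite{Sta}. Non-formality in positive characteristic has been found for specially constructed projective varieties~\cite{Eke}, for some arrangement complements~\cite{Mat}, and, at the prime $2$, for configuration spaces of the plane~\cite{Sal}. To our knowledge, both questions above have remained open for general~$n$.

We answer them both. Our first result is that the homotopy fibre of the forgetful map $\Mbar_{0,n+2}\to\Mbar_{0,n+1}$ is a wedge of spheres (Theorem~\ref{th:Fibre}). It is a counterpart, for the compactified spaces, of the theorem of Fadell and Neuwirth~\cite{FN}, in which the fibre is a wedge of circles. It implies (Theorem~\ref{th:Groups}) that
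\[
\pi_i(\Mbar_{0,n+1})\cong\bigoplus_{k\ge1}\pi_i(S^{k+1})^{\oplus \ell_k},
\qquad\text{where}\qquad
\prod_{k\ge1}(1-t^k)^{\ell_k}=f_n(-t)
\]
and $f_n(t^2)$ is the Poincar\'e polynomial of $\Mbar_{0,n+1}$. No prime is inverted here, and the Pontryagin ring is Koszul dual to the cohomology ring with coefficients in any field.

One might take this as evidence of integral formality. Our second result is that $\Mbar_{0,n+1}$ is \emph{neither formal nor coformal over $\FF_p$ for $n\ge 3p+3$} (Theorem~\ref{th:NonFormal} and Corollary~\ref{cor:Coformal}). So at no prime are all of these spaces formal, and Dotsenko's bound $p\ge n$ is optimal up to a constant factor. The failure cannot be seen in cohomology or in based loop homology, which are torsion-free, Koszul and Koszul dual to each other. It does show up in the homology of the free loop space.

The obstruction comes from the Losev--Manin spaces, which are toric. For these, the chains on the loop space are modelled by an algebra over the group ring of a lattice, while the formal model is an algebra over the symmetric algebra of that lattice. The exponential identifies the two only below degree $p$. Most of our work goes into showing that the discrepancy in degree $p$ cannot be absorbed by a change of model. A related discrepancy at the prime $2$ appears in Franz's description of cup products on non-compact toric varieties~\cite{Fra}. It should be contrasted with the integral formality of Davis--Januszkiewicz spaces~\cite{NR}.

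Both results extend beyond moduli spaces of curves, as we explain in Section~\ref{sec:General}.

Throughout, we write $M_n=\Mbar_{0,n+1}$ for $n\ge2$, and $\underline m=\{1,\dots,m\}$. The letter $\kk$ denotes a field, and ${}^\vee$ the graded linear dual.

\section{Recollections}

\subsection{Moduli spaces}\label{sec:Moduli}

We use the following facts from \cite{Keel}. The ring $H^\bullet(M_n,\ZZ)$ is a free abelian group and is generated by $H^2$. The forgetful map $M_{n+1}\to M_n$ has a section. It factors through $M_n\times\mathbb{P}^1$ by a sequence of blow-ups with smooth centres of codimension two. There is one centre for each boundary divisor $D\subset M_n$, and it projects isomorphically onto $D$. Thus $f_2=1$ and $f_{n+1}(q)=(1+q)f_n(q)+q\sum_Df_D(q)$, where $f_D(t^2)$ is the Poincar\'e polynomial of~$D$.

Each boundary divisor is a retract of $M_n$. Indeed, $D$ corresponds to a splitting of the markings into two parts, and is a product of two smaller moduli spaces. A retraction is given by the two forgetful maps that keep one part together with a single point of the other.

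\begin{theorem}[Dotsenko \cite{Dot}]\label{th:Dot}
The ring $H^\bullet(M_n,\ZZ)$ has a quadratic Gr\"obner basis with leading coefficients $1$. In particular, $H^\bullet(M_n,\kk)$ is Koszul for every field~$\kk$.
\end{theorem}

The Losev--Manin space $\Lbar_m$ is the smooth projective toric variety with lattice $N=\ZZ^m/\ZZ(1,\dots,1)$ and rays $v_I=\sum_{i\in I}e_i$, for $\varnothing\ne I\subsetneq\underline m$. Its cones correspond to chains of such subsets. There is a birational morphism $\Mbar_{0,m+2}\to\Lbar_m$, see \cite{Has,LM}.

\subsection{Formality}

A space $X$ is \emph{formal} over $\kk$ if the associative dg algebra $C^\bullet(X,\kk)$ is quasi-isomorphic to its cohomology. It is \emph{coformal} if the same holds for $C_\bullet(\Omega X,\kk)$. By \cite[Theorem~2.15]{BB}, $X$ is formal with Koszul cohomology if and only if it is coformal with Koszul loop homology. Such spaces are called \emph{$\kk$-Koszul}.

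Suppose that $H^\bullet(X,\kk)$ is concentrated in even degrees, and put $C=C^\bullet(X,\kk)$. A Hochschild class in $HH^1(C,C)$ induces a derivation of $H^\bullet(X,\kk)$, namely its component with one input on a minimal $A_\infty$-model.

\begin{definition}
A \emph{grading class} of $X$ is an element of $HH^1(C,C)$ that acts on $H^{2j}(X,\kk)$ as multiplication by $j$, for all~$j$.
\end{definition}

A formal space has a grading class. This is the part of Kaledin's approach to formality~\cite{Kal} that we need, and it is valid in any characteristic.

\subsection{Face rings and their Koszul duals}\label{sec:Face}

Let $K$ be a finite flag simplicial complex with vertex set $V$. Two vertices are \emph{compatible} if they are equal or joined by an edge. The face ring
\[
S_K=\kk[x_c\colon c\in V]/(x_cx_{c'}\colon c,c'\text{ incompatible})
\]
is Koszul~\cite{Fro}. Its dual $U_K$ is generated by odd elements $y_c$, subject to $y_c^2=0$ and $y_cy_{c'}=-y_{c'}y_c$ for compatible $c,c'$. A word in the $y_c$ vanishes exactly when these exchanges can bring two equal letters together. The other words, taken up to exchanges and signs, form a basis.

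For an $S_K$-module $W$, the operator
\[
\ad=\sum_{c\in V}x_c\otimes[y_c,-]
\]
is a differential on $W\otimes U_K$. If $W$ is $\ZZ^V$-graded, then $\ad$ preserves the \emph{multidegree} $\alpha-\deg w\in\ZZ^V$ of a monomial $x^\alpha w$, and raises its \emph{polynomial degree} $|\alpha|=\sum_c\alpha_c$ by one. We regard $S_K^\vee$ as spanned by monomials with non-positive exponents.

\begin{proposition}\label{prop:Cyclic}
Let $\gamma\in\mathbb{N}^V$. Suppose that $\supp\gamma$ has at least two elements and is connected under the incompatibility relation. Then the cohomology of $(S_K^\vee\otimes U_K,\ad)$ in multidegree $-\gamma$ is concentrated in polynomial degrees $0$ and~$-1$.
\end{proposition}

\begin{proof}
The dual complex $S_K\otimes U_K^\vee$ is the Koszul complex computing $HH_\bullet(S_K)$. So we must show that $HH_i(S_K)_\gamma=0$ for $i<|\gamma|-1$.

Let $Z$ be the space of configurations on a circle of $\gamma_c$ indistinguishable points of each colour $c$, in which points of incompatible colours may not coincide. Decompose $Z$ into cells by recording which points sit at the base point and at each of the other occupied positions, in order. The cellular chain complex is the normalised Hochschild complex in degree $\gamma$. Hence $HH_\bullet(S_K)_\gamma$ is the Borel--Moore homology of $Z$.

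Lift configurations to non-decreasing sequences $(t_{c,k})_{k\in\ZZ}$ of real numbers with $t_{c,k+\gamma_c}=t_{c,k}+1$. Fixing the way incompatible colours interlace defines a convex set $\Pi$ of dimension $|\gamma|$, invariant under simultaneous translation. A shift of indices preserving $\Pi$ is determined by its effect on one colour, because the support is connected. So these shifts form an infinite cyclic group, and each component of $Z$ is a bundle over a circle whose fibre is a section $\Pi_0$ of some $\Pi\cong\Pi_0\times\mathbb{R}$.

If $\Pi_0$ is open, this component has Borel--Moore homology only in degrees $|\gamma|-1$ and $|\gamma|$. Otherwise $\Pi$ has some closed walls $t_{c,k}=t_{c,k+1}$, one for each pair of consecutive points of the same colour with no incompatible point between them. Each run of such points is finite, and can be merged into a single point without leaving $\Pi$. So $\Pi_0$ contains a point lying on all the closed walls. It is then a convex relatively open neighbourhood of the corner in $\mathbb{R}^d\times\mathbb{R}_{\ge0}^e$ with $e\ge1$. Therefore it is homeomorphic to a closed half-space, whose Borel--Moore homology vanishes.
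\end{proof}

\section{Homotopy groups}\label{sec:Groups}

We begin by observing that, for generators of degree two, formality is not needed to compute loop homology.

\begin{proposition}\label{prop:Loop}
Let $X$ be a simply connected finite complex with torsion-free cohomology. Suppose that $H^\bullet(X,\kk)$ is generated by $H^2$ and is Koszul, for every field $\kk$. Then $H_\bullet(\Omega X,\kk)$ is its Koszul dual algebra. The ring $H_\bullet(\Omega X,\ZZ)$ is a free abelian group and is generated by $H_1$.
\end{proposition}

\begin{proof}
Consider the multiplicative Eilenberg--Moore spectral sequence from $\Ext_{H^\bullet(X,\kk)}(\kk,\kk)$ to $H_\bullet(\Omega X,\kk)$. By Koszulness, $\Ext^s$ lies in internal degree $2s$, so it is the only term of total degree $s$. The differential $d_r$ changes $s$ by $r\ge2$ and the total degree by one, so it vanishes. There are no extension problems either, and the first claim follows.

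If $f(t^2)$ is the Poincar\'e polynomial of $X$, then $\Omega X$ has Poincar\'e series $1/f(-t)$ over every field. So its integral homology is free. It is generated by $H_1$ because this is true modulo every prime.
\end{proof}

\begin{theorem}\label{th:Fibre}
The homotopy fibre $F_n$ of the forgetful map $M_{n+1}\to M_n$ is homotopy equivalent to a wedge of spheres. The number of copies of $S^{k+1}$ in it is the coefficient of $t^k$ in $1-f_{n+1}(-t)/f_n(-t)$.
\end{theorem}

\begin{proof}
Write $X=M_n$, and let $PX\to X$ be the path fibration, so that $F_n=M_{n+1}\times_XPX$. Since the forgetful map has a section, $F_n$ is simply connected and
\begin{equation}\label{eq:Split}
\Omega M_{n+1}\simeq\Omega M_n\times\Omega F_n .
\end{equation}

For any fibration $W\to X$, the factorisation of Section~\ref{sec:Moduli} gives an isomorphism of integral homology groups
\[
H_\bullet(M_{n+1}\times_XW)\cong H_\bullet(W)\oplus H_{\bullet-2}(W)\oplus\bigoplus_DH_{\bullet-2}(D\times_XW),
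\]
natural in $W$. This is the blow-up formula. Its components are given by projections and by cap products with the Thom classes of the exceptional divisors and the point class of $\mathbb{P}^1$. Its usual proof, by the Thom isomorphism, Leray--Hirsch and Mayer--Vietoris, applies after pullback along a fibration.

Take $W=PX$, and apply naturality to the action of $\Omega X$ on $PX$. We obtain an isomorphism of $H_\bullet(\Omega X)$-modules
\[
\widetilde H_\bullet(F_n)\cong H_{\bullet-2}(\mathrm{pt})\oplus\bigoplus_DH_{\bullet-2}(G_D),
\]
where $G_D$ is the homotopy fibre of $D\hookrightarrow X$.

As $D$ is a retract of $X$, the map $G_D\to D$ is null-homotopic. Hence the orbit map $\Omega X\to G_D$ has a homotopy section. By Theorem~\ref{th:Dot} and Proposition~\ref{prop:Loop}, $H_\bullet(G_D)$ is therefore a free abelian group, obtained from $H_0(G_D)$ by repeatedly acting with $H_1(\Omega X)$. So $\widetilde H_\bullet(F_n)$ is free, and is obtained in the same way from $H_2(F_n)=\pi_2(F_n)$.

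Now the action of $H_1(\Omega X)$ preserves spherical classes. Indeed, given $a\colon S^1\to\Omega X$ and $b\colon S^k\to F_n$ with $k\ge2$, the action yields a map $S^1\times S^k\to F_n$. This map is null-homotopic on $S^1\times\mathrm{pt}$. So it factors through
\[
(S^1\times S^k)/(S^1\times\mathrm{pt})\simeq S^k\vee S^{k+1},
\]
and the image $a\cdot b$ of the top class is spherical.

Thus the Hurewicz map of $F_n$ is surjective. Representing a basis of $\widetilde H_\bullet(F_n)$ by spheres gives a homology equivalence from a wedge of spheres to $F_n$, which is a homotopy equivalence by Whitehead's theorem. If this wedge has $w_k$ spheres of dimension $k+1$, then $\Omega F_n$ has Poincar\'e series $1/(1-\sum_kw_kt^k)$. Comparing Poincar\'e series in \eqref{eq:Split} gives the count.
\end{proof}

\begin{theorem}\label{th:Groups}
There is a homotopy equivalence
\[
\Omega\Mbar_{0,n+1}\simeq\prod_{k\ge1}(\Omega S^{k+1})^{\ell_k}.
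\]
If $f_n(-t)=\prod_j(1-\lambda_jt)$, the multiplicities are
\[
\ell_k=\frac1k\sum_{d\mid k}\mu(k/d)\sum_j\lambda_j^d .
\]
Consequently, $\pi_i(\Mbar_{0,n+1})\cong\bigoplus_{k=1}^{i-1}\pi_i(S^{k+1})^{\oplus\ell_k}$ for all $i\ge2$. For $n\ge4$, every $\ell_k$ is positive.
\end{theorem}

\begin{proof}
Iterating \eqref{eq:Split} gives $\Omega M_n\simeq\Omega F_2\times\dots\times\Omega F_{n-1}$. By Theorem~\ref{th:Fibre} and the Hilton--Milnor theorem, each factor is a product of loop spaces of simply connected spheres, with finitely many of each dimension. Poincar\'e series give $\prod_k(1-t^k)^{\ell_k}=f_n(-t)$. Taking logarithms and applying M\"obius inversion, we find $\ell_k$. Finally, $F_3$ has $S^2\vee S^2$ as a retract, and the Hilton--Milnor decomposition of $\Omega(S^2\vee S^2)$ involves spheres of all dimensions at least two.
\end{proof}

\begin{example}
For $\Mbar_{0,6}$ we have $f_5(q)=1+16q+16q^2+q^3$, so $\ell_1,\dots,\ell_4$ are $16$, $104$, $1105$, $12376$. Hence
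\[
\pi_3\cong\ZZ^{120},\qquad
\pi_4\cong\ZZ^{1105}\oplus(\ZZ/2)^{120},\qquad
\pi_5\cong\ZZ^{12376}\oplus(\ZZ/2)^{1225}.
\]
\end{example}

\section{Failure of formality}\label{sec:NonFormal}

In this section $p$ is a prime and $\kk=\FF_p$. We first show that grading classes descend along maps of invertible degree. In characteristic zero, the corresponding statement for formality is due to Milivojevi\'c, Stelzig and Zoller~\cite{MSZ}, from whom we borrow the use of the Gysin map; see also~\cite{Emp}.

\begin{proposition}\label{prop:Descent}
Let $f\colon Y\to X$ be a map of degree prime to $p$ between connected closed oriented manifolds whose cohomology over $\kk$ is concentrated in even degrees. If $Y$ has a grading class, then so does $X$.
\end{proposition}

\begin{proof}
Write $C_X$ and $C_Y$ for the cochain algebras. Poincar\'e duality identifies cochains with shifted chains as modules over the $E_\infty$-algebra of cochains, and hence as bimodules. So the direct image of chains defines a morphism $f_!\colon C_Y\to C_X$ in the derived category of $C_X$-bimodules. In cohomology, $f_!f^*=\deg f$. Restrict a grading class $\partial$ of $Y$ to $HH^1(C_X,C_Y)$ and apply $(\deg f)^{-1}f_!$. The resulting class acts on cohomology as $(\deg f)^{-1}f_!\partial f^*$, so it is a grading class of~$X$.
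\end{proof}

\begin{theorem}\label{th:NonFormal}
The space $\Lbar_m$ has no grading class over $\FF_p$ for $m\ge3p+2$, and the space $\Mbar_{0,n+1}$ has none for $n\ge3p+3$. In particular, these spaces are not formal over~$\FF_p$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Descent}, it is enough to treat $X=\Lbar_m$. The proof has four steps. We first write down a model for $X$. Next we show that a grading class forces an explicit cocycle $\theta$ in a large complex to be exact. We then prove a vanishing lemma, which reduces exactness of $\theta$ to a condition on polynomials. Finally, we show that this condition fails.

Let $K$ be the complex of chains of non-empty proper subsets of $\underline m$. It is a flag sphere of dimension $m-2$, in which two vertices are compatible when one contains the other. Put $S=S_K$, $U=U_K$ and $N_\kk=N\otimes\kk$. For $\omega\in N_\kk^\vee$, let $\vartheta_\omega=\sum_I\omega(v_I)x_I$. Then $A=H^\bullet(X,\kk)$ is the quotient of $S$ by these linear forms, and a basis of $N_\kk^\vee$ gives a regular sequence~\cite{Ful}.

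\smallskip\noindent
\emph{Step I: a model.} Write $z^v$ for the basis elements of the group algebra $\kk[N]$. Consider the augmented dg algebra
\[
R=\kk[N]\otimes U,\qquad dy_I=z^{v_I}-1,
\]
where $y_I$ has homological degree one.

\begin{lemma}\label{lm:Model}
The dg algebra $C^\bullet(X,\kk)$ is quasi-isomorphic to the dual of the bar construction $\mathsf BR$.
\end{lemma}

\begin{proof}
For a face $\sigma$ of $K$, possibly empty, let $N_\sigma\subset N$ be spanned by the $v_I$ with $I\in\sigma$. The toric variety $X$ is the homotopy colimit over $\sigma$ of its orbits~\cite{WZZ}, that is, of the classifying spaces of the groups $N/N_\sigma$. The subalgebra $R_\sigma=\kk[N]\otimes\Lambda(y_I\colon I\in\sigma)$ of $R$ is the Koszul resolution of $\kk[N/N_\sigma]$, naturally in $\sigma$. So $C^\bullet(X,\kk)$ is the homotopy limit of the dg algebras $(\mathsf BR_\sigma)^\vee$.

It remains to see that $\hocolim_\sigma\mathsf BR_\sigma\to\mathsf BR$ is a quasi-isomorphism. Filtering by the number of letters $y_I$, we may assume that $d=0$. By Koszulness of $U$, the claim then reduces to the statement that
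\[
\Lambda N_\kk\otimes\hocolim_\sigma\kk[x_I\colon I\in\sigma]^\vee\longrightarrow\Lambda N_\kk\otimes S^\vee
\]
is a quasi-isomorphism. This holds because each non-zero monomial of $S$ occurs for a set of faces with a least element.
\end{proof}

\noindent
\emph{Step II: the obstruction.} The elements $z^{v_I}-1$ generate the augmentation ideal of $\kk[N]$ and act trivially on the homology of $R$. So completing $R$ at this ideal is a quasi-isomorphism.

Let $P=\Sym(N_\kk)$ and $\ex(t)=\sum_{j<p}t^j/j!$. We identify the completion of $\kk[N]$ with the power series ring $\widehat P$ by putting $z^e=\ex(e)$ for all $e$ in a basis of $N$. The series $\ex$ is multiplicative modulo terms of degree at least $p$. Hence
\begin{equation}\label{eq:q}
z^{v_I}=\ex(v_I)+q_I+(\text{terms of degree}>p)
\end{equation}
for some $q_I\in P_p$. We have $\ex(v_I)-1=v_Iu_I$, where $u_I$ has constant term $1$. Replace $y_I$ by $u_I^{-1}y_I$, which does not affect the relations. Give weight one to $N_\kk$ and to all $y_I$. The completion of $R$ becomes
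\[
\widehat R=(\widehat P\otimes U,\ d_0+d_{p-1}+d_p+\cdots),\qquad d_0y_I=v_I,\quad d_{p-1}y_I=q_I,
\]
where $d_w$ raises weight by $w$. Put $R_0=(P\otimes U,d_0)$.

\begin{lemma}\label{lm:Obstruction}
If $X$ has a grading class, then $\theta=\sum_Ix_I\otimes q_I$ is a coboundary in the complex $(A\otimes R_0,\,d_0+\ad)$.
\end{lemma}

\begin{proof}
Let $(\calT,\delta_0)$ be the cobar construction of $A^\vee$. Its generators dual to $H^{2j}(X,\kk)$ have weight $j$ and homological degree $2j-1$. The Maurer--Cartan element $\sum_Ix_I\otimes y_I\in A\otimes R_0$ defines a map $\tau\colon\calT\to R_0$. This map is a quasi-isomorphism. Indeed, $P\otimes U$ is Koszul dual to $\Lambda N_\kk^\vee\otimes S$, and $d_0$ is dual to the differential $\omega\mapsto\vartheta_\omega$, which makes the latter algebra a resolution of $A$.

It follows that composition with $\tau$ is a quasi-isomorphism from $\Der(\calT,\calT)$ to the complex $\Der_\tau(\calT,R_0)$ of $\tau$-derivations. Up to a shift, the latter is the subcomplex $A^{>0}\otimes R_0$ of $A\otimes R_0$.

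We now deform $\delta_0$ and $\tau$ to a differential and a dg algebra map
\[
\delta=\delta_0+\delta_{p-1}+\delta_p+\cdots,\qquad
\widehat\tau=\tau+\tau_{p-1}+\tau_p+\cdots\colon(\calT,\delta)\to\widehat R.
\]
This is done by induction on weight. At each stage, the errors in the equations $\delta^2=0$ and $d\widehat\tau=\widehat\tau\delta$ form a cocycle in the cone of the above quasi-isomorphism, so they can be corrected. No errors occur below weight $p-1$. The map $\widehat\tau$ is a quasi-isomorphism, since it is one on the associated graded objects. By Lemma~\ref{lm:Model}, the minimal $A_\infty$-algebra on $A$ dual to $(\calT,\delta)$ is a model of $C^\bullet(X,\kk)$.

A grading class is therefore represented by a derivation $D$ of $\calT$ of degree zero commuting with $\delta$. For degree reasons, $D=\sum_{w\ge0}D_w$, where $D_w$ raises weight by $w$ and sends generators to words of length $2w+1$. The linear part $D_0$ multiplies each element by its weight, so $[D_0,\delta_w]=w\delta_w$. The part of weight $p-1$ of the equation $[D,\delta]=0$ reads
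\[
(p-1)\delta_{p-1}+[D_{p-1},\delta_0]=0 .
\]
So $\delta_{p-1}$ is exact. The part of weight $p-1$ of $d\widehat\tau=\widehat\tau\delta$ says that $d_{p-1}\tau$ is cohomologous to $\tau\delta_{p-1}$. Since $d_{p-1}\tau=\theta$, the lemma follows.
\end{proof}

\noindent
\emph{Step III: a vanishing lemma.} Call a vertex $I$ \emph{balanced} if $p+2\le|I|\le m-p-2$. Call a face \emph{special} if it is non-empty and is not a single balanced vertex. A monomial $x^\alpha w\in S\otimes U$ is \emph{negligible} if $\supp\alpha$ contains a special face all of whose vertices are compatible with every letter of $w$. The span of the negligible monomials is stable under multiplication by $S$, under $\ad$, and under deleting letters. Let $Q$ be the quotient of $S\otimes U$ by this span.

\begin{lemma}\label{lm:Vanishing}
If $\beta\in\ZZ^V$ has a negative coordinate, then $(Q,\ad)$ has no cohomology of multidegree $\beta$ in polynomial degrees at most $p$.
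\end{lemma}

\begin{proof}
Choose a connected component $F$ of $\{I\colon\beta_I<0\}$ for the incompatibility relation. Let $a$ and $b$ be the intersection and the union of the members of $F$. By connectedness, a vertex is compatible with all members of $F$ exactly when it is contained in $a$ or contains $b$. Call such vertices \emph{outer}, and let $B$ be the set of the remaining ones. Vertices outside $F$ with $\beta_I<0$ are outer. The sets $a$ and $b$ are compatible with all members of $F$ and with all outer vertices.

Consider the \v Cech complex $\bigoplus_{\sigma\subset B}Q[x_\sigma^{-1}]$ in multidegree $\beta$. Its total differential is the \v Cech differential plus $\ad$, and it is finite-dimensional in each degree. The term $\sigma$ is spanned by monomials $x^\alpha w$ for which $\alpha$ is non-negative outside $\sigma$ and $\sigma\cup\supp\alpha$ is a face.

Suppose that $c\in B$ lies in this face, and choose $c'\in F$ incompatible with $c$. Then $\alpha_{c'}=0$, so
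\begin{equation}\label{eq:Letter}
w\text{ contains a letter incompatible with }c .
\end{equation}
In particular, a special face that makes a monomial negligible consists of outer vertices of $\supp\alpha$.

\emph{The terms with $\sigma\ne\varnothing$ are acyclic.} Fix $c\in\sigma$. By \eqref{eq:Letter}, the words that occur split into quadruples of distinct non-zero words
\[
w_0,\quad y_cw_0,\quad w_0y_c,\quad y_cw_0y_c .
\]
The exponent of $x_c$ is determined by $\beta$, and the four monomials are negligible simultaneously. The operator $x_c[y_c,-]$ is acyclic on each quadruple. Filtering by the degree in the other variables proves the claim. So the total complex computes the cohomology of $Q$ in multidegree $\beta$.

\emph{We now take \v Cech cohomology first.} This can be done one monomial $x^\alpha w$ at a time, as in the proof of Hochster's formula~\cite[Section~5.3]{BH}. If $\alpha_c>0$ for some $c\in B$, then adding $c$ to $\sigma$ or removing it gives a contraction. Otherwise, let $\pi$ be the set of outer vertices in $\supp\alpha$. The rest of $\supp\alpha$ lies in $F$. Let $\Sigma$ be the link of $\supp\alpha$ in $K$, which is a sphere. Up to a shift, we obtain the reduced cohomology of the full subcomplex of $\Sigma$ on the vertices in $B$.

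Let $\rho=\{a,b\}\setminus\{\varnothing,\underline m\}$. If some vertex of $\rho$ is not in $\pi$, then the full subcomplex of $\Sigma$ on the outer vertices is a cone with that apex. By Alexander duality, the cohomology vanishes.

So only monomials with $\rho\subset\pi$ contribute. Each letter of $w$ lies in $\pi$ or has $\beta_I<0$, and so is compatible with $\rho$. If $F=\{a\}$, then $y_a$ occurs at least twice in $w$ and is compatible with all the letters, so $w=0$. Assume then that $|F|\ge2$. As the monomial is not negligible, $\rho$ is empty or is a single balanced vertex. In either case, the number $h=|b\setminus a|$ satisfies
\begin{equation}\label{eq:Gap}
h+|\pi|\ge p+3 .
\end{equation}

The vertices of $B$ compatible with $\rho$ are the sets strictly between $a$ and $b$. They form a flag sphere $K'$ of dimension $h-2$, and they are compatible with all outer vertices. The local cohomology of the Gorenstein ring $S_{K'}$ is $S_{K'}^\vee$, placed in \v Cech degree $h-1$; see \cite[Chapter~5]{BH}.

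Filter the resulting page by the degree in the outer variables. Each graded piece is then a sum of copies of $(S_{K'}^\vee\otimes U_{K'},\ad)$, one for each admissible choice of the outer exponents and the outer letters. These copies are taken in the multidegree $\beta|_{K'}$. They vanish unless $\beta|_{K'}=-\gamma$ with $\gamma\ge0$, and in that case $\supp\gamma=F$. By Proposition~\ref{prop:Cyclic} and \eqref{eq:Gap}, all cohomology has total degree at least $|\pi|+(h-1)-1\ge p+1$.
\end{proof}

\begin{lemma}\label{lm:Linear}
If $\theta$ is a coboundary, then there is a linear map $\phi\colon N_\kk\to P_p$ such that $q_I\equiv\phi(v_I)\pmod{v_IP}$ for all balanced $I$.
\end{lemma}

\begin{proof}
Replace $A$ by its resolution $\Lambda N_\kk^\vee\otimes S$, with differential $d_\vartheta\colon\omega\mapsto\vartheta_\omega$, and pass to the quotient by the negligible monomials. Then $\theta$ is a coboundary in
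\[
\calQ=(\Lambda N_\kk^\vee\otimes P\otimes Q,\ \ad+d_\vartheta+d_0).
\]
An element of $\Lambda^jN_\kk^\vee\otimes P_l\otimes S_r\otimes U_u$ has cohomological degree $j+2r-u$ and weight $l+u-j-r$. The differential preserves weight, and $\theta$ has degree $2$ and weight $p-1$. In degree $1$ and weight $p-1$, we have $l+r=p$, and so $r\le p$.

The operator $\ad$ preserves the multidegree $\beta$, while $d_\vartheta$ and $d_0$ raise its coordinates. Hence the monomials with $\beta\ge0$ span a subcomplex $\calQ^+$, which contains $\theta$. Filter $\calQ/\calQ^+$ by $|\beta|$. This filtration is finite in each degree and weight, and Lemma~\ref{lm:Vanishing} shows that $H^1(\calQ/\calQ^+)$ vanishes in weight $p-1$. So $\theta$ is a coboundary in $\calQ^+$.

If $\beta\ge0$, all letters of $w$ lie in $\supp\alpha$. The non-negligible monomials of this kind are $1$, $x_I^r$ and $x_I^ry_I$, with $I$ balanced and $r\ge1$, and $\ad$ vanishes on them. So an element of $\calQ^+$ of degree $1$ and weight $p-1$ has the form
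\[
\phi+\sum_{I\text{ balanced}}g_I\,x_Iy_I,\qquad \phi\in N_\kk^\vee\otimes P_p,\quad g_I\in P_{p-1}.
\]
Its differential is $\sum_Ix_I\,(\phi(v_I)+v_Ig_I)$. Comparing this with $\theta$ proves the lemma.
\end{proof}

\noindent
\emph{Step IV: the contradiction.} Split $\underline m$ into blocks $J_0,J_1,\dots,J_{p+1}$, with $|J_i|=2$ for $i\ge1$. Put $I_i=J_0\cup J_i$ for $i=1,\dots,p+1$. These sets are balanced, because $|I_i|=m-2p\ge p+2$ and $m-|I_i|=2p\ge p+2$. In the lattice $N$, we have
\begin{equation}\label{eq:Relation}
v_{I_1}+\dots+v_{I_{p+1}}=p\,v_{J_0}.
\end{equation}
Choose $s\in N_\kk^\vee$ with $s(v_{J_0})=1$ and $s(v_{J_i})=-1$ for $i\ge1$. This is possible since these values add up to $-p=0$. Then $s(v_{I_i})=0$ for all $i$.

Suppose that $X$ has a grading class, and let $\phi$ be given by Lemmas~\ref{lm:Obstruction} and~\ref{lm:Linear}. Evaluating polynomials at $s$ and using \eqref{eq:Relation}, we get
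\[
\sum_iq_{I_i}(s)=\phi\Bigl(\sum_iv_{I_i}\Bigr)(s)=0 .
\]

On the other hand, consider the homomorphism $\widehat P\to\kk[\varepsilon]/(\varepsilon^{p+1})$ sending $v\in N_\kk$ to $s(v)\varepsilon$. By \eqref{eq:q}, it sends $z^{v_{I_i}}$ to $1+q_{I_i}(s)\varepsilon^p$, and it sends $z^{v_{J_0}}$ to $1+\varepsilon+\cdots$. Now \eqref{eq:Relation} gives
\[
1+\sum_iq_{I_i}(s)\,\varepsilon^p=(1+\varepsilon+\cdots)^p=1+\varepsilon^p .
\]
So $\sum_iq_{I_i}(s)=1$. This contradiction proves the theorem.
\end{proof}

For a Koszul manifold, the homology of the free loop space is the Hochschild cohomology of the cohomology ring. That description fails here.

\begin{corollary}\label{cor:Coformal}
Let $n\ge3p+3$ and $A=H^\bullet(\Mbar_{0,n+1},\FF_p)$. Then $\Mbar_{0,n+1}$ is not coformal over $\FF_p$. Moreover, with Hochschild cohomology graded by total degree,
\[
\dim H_{2n-5}(L\Mbar_{0,n+1},\FF_p)<\dim HH^1(A,A)<\infty .
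\]
\end{corollary}

\begin{proof}
The loop homology is Koszul by Proposition~\ref{prop:Loop}, so coformality would imply formality. For the inequality, let $C$ be the cochain algebra. The real dimension of the manifold is $2n-4$, so $HH^1(C,C)\cong H_{2n-5}(L\Mbar_{0,n+1},\FF_p)$ by \cite{FTV}. The spectral sequence from $HH^\bullet(A,A)$ to $HH^\bullet(C,C)$ starts with finite-dimensional spaces in each total degree, because $A$ is finite-dimensional and simply connected. The derivation acting on $H^{2j}$ by $j$ is a non-zero element of $HH^1(A,A)$. By Theorem~\ref{th:NonFormal}, it does not survive.
\end{proof}

\section{Generalisations}\label{sec:General}

Theorem~\ref{th:Fibre} relies on the geometry of the universal curve. A weaker form of Theorem~\ref{th:Groups} needs only Koszulness, thanks to a result of Stanton~\cite{Sta}. He proved that the class of spaces homotopy equivalent to finite type products of $S^1$, $S^3$, $S^7$ and loop spaces of simply connected spheres is closed under retracts.

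\begin{theorem}
If $X$ satisfies the hypotheses of Proposition~\ref{prop:Loop}, then $\Omega X$ belongs to that class.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Loop}, $H_\bullet(\Omega X,\ZZ)$ is free, and is spanned by fundamental classes of tori mapping to $\Omega X$. The suspension of a torus is a wedge of spheres. So the Hurewicz map of $\Sigma\Omega X$ is surjective, and $\Sigma\Omega X$ is a wedge of spheres. The space $\Omega X$ is a retract of $\Omega\Sigma\Omega X$, which belongs to the class by the Hilton--Milnor theorem.
\end{proof}

This applies to the wonderful models for which Coron~\cite{Cor} found quadratic Gr\"obner bases, including the genus zero components of the extended modular operad.

Non-formality is just as widespread. By Proposition~\ref{prop:Descent} and Theorem~\ref{th:NonFormal}, it holds over $\FF_p$ for every connected closed oriented manifold with even cohomology that maps to $\Lbar_m$, $m\ge3p+2$, with degree prime to $p$.

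\begin{corollary}
The projective De Concini--Procesi model~\cite{DCP} of a complex hyperplane arrangement of rank $m\ge3p+2$, taken with the maximal building set, is not formal over~$\FF_p$.
\end{corollary}

\begin{proof}
The model has torsion-free even cohomology. Choose $m$ independent hyperplanes. Keeping only the flats of this subarrangement gives a birational morphism to its maximal model, which is $\Lbar_m$.
\end{proof}

The rational cohomology rings of all these models are Koszul~\cite{MM}, so the models are Koszul spaces over $\mathbb{Q}$. The corollary shows that in large rank they are never Koszul spaces at small primes, whatever the arrangement.

Our results locate the boundary of formality only up to a constant factor, and we do not know its exact position.

\begin{question}
What is the least $n$ for which $\Mbar_{0,n+1}$ is not formal over $\FF_p$? By \cite{Dot} and Theorem~\ref{th:NonFormal}, it lies between $p+1$ and $3p+3$.
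\end{question}

\end{document}
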